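\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Real structures and invariant classes]{Real structures on rational surfaces\\ and invariant divisor classes}
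\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benzerga's theorem: a smooth complex projective rational surface with infinitely many real forms is a blow-up of $\P^2$ at ten or more points and carries an automorphism of positive entropy. All the conclusions come from one criterion, namely that the real forms are finite in number whenever the real structures have a common nonzero fixed class of nonnegative self-intersection. The proof needs neither Galois cohomology nor the structure theory of algebraic, arithmetic or zero-entropy groups.
\end{abstract}

\maketitle

\section*{Introduction}

Complexification can identify real varieties which look quite different. The quadrics $x^2+y^2+z^2=w^2$ and $x^2+y^2=z^2+w^2$ in $\P^3_\R$, for instance, have a sphere and a torus as their real loci, yet both become $\P^1\times\P^1$ over $\C$. They are two \emph{real forms} of this complex surface.

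A \emph{real structure} on a smooth complex projective variety $X$ is an antiholomorphic involution of $X$, and two real structures are \emph{equivalent} when they are conjugate under the group $\Aut X$ of holomorphic automorphisms. By Galois descent, counting real forms up to isomorphism amounts to counting real structures up to equivalence \cite[2.6]{BS}. The following question goes back to Kharlamov \cite{Kha}.

\smallskip
\textbf{Problem.} \emph{Which rational surfaces have only finitely many real forms?}
\smallskip

Not all of them do. After the sixfold of Lesieutre \cite{Les} and the non-rational surfaces of Dinh and Oguiso \cite{DO}, a rational surface with infinitely many real forms was found by Dinh, Oguiso and Yu \cite{DOY}. Benzerga \cite{Ben} had shown earlier that such a surface must be very special, and our purpose is to simplify the proof of his theorem.

We first recall some classical facts (see \cite{Bea}). Let $X$ be a rational surface, always assumed smooth, complex and projective, with canonical class $K$. The group $\Pic X$ is free of finite rank $\rho$, and we have $K\neq0$ and $K^2=10-\rho$. The intersection form on $V=\Pic X\otimes\R$ has signature $(1,\rho-1)$, whence:
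\begin{equation}\label{hodge}\tag{H}
\text{if $x,y\in V\setminus\{0\}$, $x^2\geq0$, $y^2\geq0$ and $x\cdot y=0$, then $\R x=\R y$ and $x^2=0$.}
\end{equation}
We write $\Aut^*X$ for the group of isometries $\phi^*$ of $\Pic X$ with $\phi\in\Aut X$. As in \cite{Ben}, the \emph{entropy} of $\phi$ is the logarithm of the spectral radius of $\phi^*$, and blown-up points may be infinitely near.

\begin{thm-intro}\label{main}
Let $X$ be a rational surface with infinitely many equivalence classes of real structures. Then $X$ is obtained from $\P^2$ by blowing up $r\geq10$ points, and some automorphism of $X$ has positive entropy. This automorphism can be taken to be a product of two real structures.
\end{thm-intro}

Apart from its last sentence, this is \cite[Theorem 1]{Ben}. The proof given there uses exact sequences and twisting in non-abelian cohomology, the Borel--Serre finiteness theorem for linear algebraic groups \cite{BS}, results on finite subgroups of arithmetic groups, and the structure of zero-entropy automorphism groups \cite{Gri}. For the statement on blow-ups it quotes results of Harbourne \cite{Har}, which go back to Nagata \cite{Nag}, and of Diller \cite{Dil}. The closest later work is that of Dinh, Gachet, Lin, Oguiso, Wang and Yu \cite[Corollary 1.5]{DGLOWY}, who obtain the entropy statement for all smooth projective varieties. They too use twisting and the Borel--Serre theorem, together with theorems of Fujiki--Lieberman and Malcev and the virtual solvability of zero-entropy groups acting on the N\'eron--Severi lattice \cite{DLOZ}.

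We use none of these results. Besides textbook facts on surfaces and Lie groups, we only need to know that a real algebraic set has finitely many connected components. Cohomology is replaced by the remark that two involutions are conjugate as soon as their product has a suitable square root. In Section \ref{fixed} we apply this remark to real structures with a given action on $\Pic X$. In Section \ref{proof} we apply it again to get a finiteness criterion, and we deduce Theorem \ref{main} by testing the criterion on three classes: $K$, the fibre of a ruling, and a limit class. Section \ref{other} records what the argument gives beyond rational surfaces.

Several of the ideas are borrowed. The projective embedding in Section \ref{fixed} is the one used in \cite[\S1]{Ben}. Conjugating by a square root is folklore, and counting open orbits by connected components is a classical method for real algebraic groups (cf.\ \cite[\S2]{BHC}). The group $T$ in Proposition \ref{criterion} consists of Eichler transvections. Lemma \ref{limit} is a variant of the familiar fact that a group of hyperbolic isometries without loxodromic elements fixes a point of the space or of its boundary. Lemma \ref{ruling} is an argument of Noether--Fano type (cf.\ \cite{Isk}), and the use of $K$ to exclude $r\leq9$ is standard.

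\section{Real structures with a given action on $\Pic X$}\label{fixed}

In this section and the next, $X$ is a rational surface.

\begin{defn}
If $f$ is a holomorphic or antiholomorphic automorphism of $X$, we denote by $f^*$ the automorphism of $\Pic X$ sending the class of a curve $C$ to that of $f^{-1}(C)$. We set
\[
\Sigma=\{\sigma^*\mid \sigma\text{ is a real structure on }X\}.
\]
\end{defn}

Such an $f$ is an automorphism of the scheme $X$ which induces the identity or conjugation on $\C$. Hence $f^*$ is well defined, and it preserves the intersection form, the class $K$, nefness and very ampleness. Every $s\in\Sigma$ satisfies $s^2=1$, normalizes $\Aut^*X$, and fixes a very ample class, namely $A+sA$ for any very ample $A$. The product of two elements of $\Sigma$ lies in $\Aut^*X$.

\begin{lem}\label{root}
Let $s,t$ be elements of a group with $s^2=t^2=1$. Let $U$ be a subset of this group which is stable under $u\mapsto su^{-1}s$ and on which squaring is injective. If $ts=u^2$ with $u\in U$, then $t=usu^{-1}$.
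\end{lem}

\begin{proof}
We have $(su^{-1}s)^2=s(ts)^{-1}s=ts=u^2$. Thus $su^{-1}s=u$, and $usu^{-1}=u^2s=t$.
\end{proof}

We shall use Whitney's theorem (\cite{Whi}, or \cite[Theorem 2.4.5]{BCR}): \emph{the common zero set of a family of real polynomials on $\R^m$ has finitely many connected components in the Euclidean topology.}

\begin{prop}\label{fibres}
For each $s\in\Sigma$, the real structures $\sigma$ with $\sigma^*=s$ fall into finitely many equivalence classes. Consequently, if $\Sigma$ is finite up to conjugation by $\Aut^*X$, then $X$ has finitely many real forms.
\end{prop}

\begin{proof}
Embed $X$ in $\P^n$ by the complete linear system of a very ample class $H$ with $sH=H$. For $M\in\SL_{n+1}(\C)$, let $\sigma_M$ be the transformation $[z]\mapsto[M\bar z]$ of $\P^n$, and put
\[
S=\{M\in\SL_{n+1}(\C)\mid \sigma_M^2=1,\ \sigma_M(X)\subset X\}.
\]
The two conditions say that $M\overline M$ is scalar, and that $Q(M\bar z)=0$ for every homogeneous equation $Q$ of $X$ and every $[z]\in X$. They are polynomial in the real and imaginary parts of $M$, so $S$ has finitely many connected components. Each $M\in S$ defines a real structure $\sigma_M|_X$.

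\smallskip
\textbf{Step 1: every $\sigma$ with $\sigma^*=s$ comes from $S$.}
The map $x\mapsto\overline{\sigma(x)}$ from $X$ to $\P^n$ is holomorphic, its image lies in no hyperplane, and it pulls the hyperplane class back to $sH=H$. It is therefore given by a basis of $H^0(X,H)$, which means that $\sigma=\sigma_M|_X$ for some $M\in\SL_{n+1}(\C)$. The fixed locus of the projective transformation $\sigma_M^2$ is a finite union of linear subspaces, and it contains $X$, which is irreducible and spans $\P^n$. So $\sigma_M^2=1$ and $M\in S$.

\smallskip
\textbf{Step 2: the equivalence class of $\sigma_M|_X$ is locally constant on $S$.}
Fix $M\in S$. The stabilizer $G$ of $X$ in $\PGL_{n+1}(\C)$ is closed, hence a Lie group, and $\sigma_M$ normalizes it. Squaring in $G$ has differential $2\,\mathrm{Id}$ at $1$, so it is injective and open on some open neighbourhood $U_0$ of $1$. Let $U=U_0\cap\sigma_MU_0^{-1}\sigma_M$. The squares of the elements of $U$ form a neighbourhood of $1$ in $G$. For $N\in S$, the element $\sigma_N\sigma_M=[N\overline M]$ of $G$ depends continuously on $N$ and equals $1$ at $N=M$. If $N$ is close to $M$, it is thus the square of some $u\in U$, and Lemma \ref{root} gives $\sigma_N=u\sigma_Mu^{-1}$. Restricting to $X$, we get the required equivalence.

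\smallskip
Each component of $S$ therefore contributes a single class, which proves the first assertion. The second follows from the first, since $(\phi\sigma\phi^{-1})^*=(\phi^*)^{-1}\sigma^*\phi^*$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Here is the finiteness criterion.

\begin{prop}\label{criterion}
If all elements of $\Sigma$ fix a common nonzero class $v\in V$ with $v^2\geq0$, then $X$ has finitely many real forms.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not empty. The subspace of $V$ fixed by $\Sigma$ is defined over $\Q$, so it has an orthogonal basis contained in $\Pic X$. As it is not negative definite, one of these basis vectors has nonnegative square. We can thus take $v$ to be a primitive element of $\Pic X$. Let $L$ be its orthogonal complement in $\Pic X$.

If $v^2>0$, the lattice $L$ is negative definite and has finitely many isometries. Then $\Sigma$ is finite, and Proposition \ref{fibres} applies.

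If $v^2=0$, the lattice $L/\Z v$ is negative definite by \eqref{hodge}. Let $\Gamma$ be the stabilizer of $v$ in $\Aut^*X$. The subgroup $T\subset\Gamma$ acting trivially on $L/\Z v$ has finite index, and it is normalized by every element of $\Sigma$. For $u\in T$ write
\[
uy=y+\ell_u(y)\,v\qquad(y\in L).
\]
Since $T$ fixes $v$, the map $u\mapsto\ell_u$ is a homomorphism $T\to\Hom(L,\Z)$. It is injective. Indeed, let $\ell_u=0$ and take $x\in V$ with $x\cdot v\neq0$. Then $ux-x$ is orthogonal to $L$, so $ux=x+cv$ with $c\in\R$, and $(ux)^2=x^2$ forces $c=0$. As $x$ and $L$ span $V$, we get $u=1$.

Hence $T\simeq\Z^k$ for some $k\geq0$. Squaring is thus injective on $T$, and the subgroup $T^2$ of squares has finite index in $\Gamma$. Fix $s_0\in\Sigma$ and attach to each $s\in\Sigma$ the coset $T^2ss_0\subset\Gamma$. If $s$ and $t$ have the same coset, then $ts=(ts_0)(ss_0)^{-1}\in T^2$, so $s$ and $t$ are conjugate under $T$ by Lemma \ref{root}. Therefore $\Sigma$ is finite up to conjugation by $\Aut^*X$, and Proposition \ref{fibres} applies again.
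\end{proof}

The next lemma produces a fixed class in the absence of positive entropy.

\begin{lem}\label{limit}
Suppose that $\Sigma$ is infinite and that every product of two real structures has zero entropy. Then all elements of $\Sigma$ fix a common nonzero class $v\in V$ with $v^2=0$.
\end{lem}

\begin{proof}
Choose a norm on $\End V$. An infinite set of integral matrices is unbounded, so there are $s_n\in\Sigma$ such that $\|s_n\|\to\infty$ and $s_n/\|s_n\|$ converges to some $P\neq0$. For $x,y\in V$,
\[
Px\cdot Py=\lim\frac{x\cdot y}{\|s_n\|^2}=0 .
\]
By \eqref{hodge}, the image of $P$ is a line $\R v$ with $v^2=0$. The $s_n$ are isometric involutions, hence self-adjoint for the intersection form. So is $P$, and therefore $Px=c\,(x\cdot v)\,v$ for a constant $c\neq0$.

Let $s\in\Sigma$. By hypothesis the eigenvalues of $ss_n$ have modulus at most $1$, so $|\tr(ss_n)|\leq\rho$ and
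\[
c\,(sv\cdot v)=\tr(sP)=\lim\frac{\tr(ss_n)}{\|s_n\|}=0 .
\]
By \eqref{hodge}, $sv$ is a multiple of $v$. If $H$ is an ample class fixed by $s$, then $sv\cdot H=v\cdot H$, and this number is nonzero by \eqref{hodge}. Hence $sv=v$.
\end{proof}

The last lemma will produce the morphism to $\P^2$. By a \emph{ruling} we mean a morphism $X\to\P^1$ with general fibre $\P^1$. Its fibre class $F$ is nef, with $F^2=0$ and $K\cdot F=-2$. The Hirzebruch surfaces are denoted by $\F_n$.

\begin{lem}\label{ruling}
Let $F$ be the fibre class of a ruling of $X$. If some nef class $D\in V$ satisfies
\[
D\cdot F=2\qquad\text{and}\qquad D\cdot(K+D)<0,
\]
then there is a birational morphism from $X$ to $\F_0$ or to $\F_1$.
\end{lem}

\begin{proof}
We use induction on $\rho$. If all fibres are irreducible, then $X$ is some $\F_n$, and the ruling has a section $C$ with $C^2=-n$. Here $\rho=2$ and $(K+D)\cdot F=0$, so $K+D=cF$, where $2c=D\cdot(K+D)<0$. By adjunction,
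\[
n-2=K\cdot C\leq(K+D)\cdot C=c<0,
\]
so $n\leq1$.

Suppose now that there is a reducible fibre $\sum\mu_iC_i$. Each $C_i$ has negative square, so adjunction gives $K\cdot C_i\geq-1$, with equality only for $(-1)$-curves. Since $\sum\mu_i\,K\cdot C_i=-2$, the multiplicities of the $(-1)$-curves in this fibre add up to at least $2$. Since $D$ is nef and $\sum\mu_i\,D\cdot C_i=2$, one of these curves, say $E$, has $m:=D\cdot E\in[0,1]$.

Let $\pi\colon X\to X'$ contract $E$. The ruling descends to $X'$, and the class $D'=\pi_*D$ is nef and has degree $2$ on its fibres. From $\pi^*D'=D+mE$ and $\pi^*K_{X'}=K-E$ we obtain
\[
D'\cdot(K_{X'}+D')=D\cdot(K+D)-m(1-m)<0 .
\]
The induction hypothesis therefore applies to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ have infinitely many real forms. By Proposition \ref{criterion},
\begin{equation}\label{star}\tag{$*$}
\text{every nonzero class fixed by all elements of $\Sigma$ has negative square.}
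\end{equation}

The set $\Sigma$ is infinite by Proposition \ref{fibres}. So \eqref{star} and Lemma \ref{limit} show that some product of two real structures has positive entropy.

Applying \eqref{star} to $K$, we get $10-\rho=K^2<0$, that is, $\rho\geq11$.

In particular $X$ is not $\P^2$, so it has a birational morphism to a Hirzebruch surface, and hence a ruling. Let $F$ be the fibre class. By \eqref{star}, there is $s\in\Sigma$ such that $F':=sF$ differs from $F$. The class $F'$ is nef, with $F'^2=0$ and $K\cdot F'=K\cdot F=-2$. Thus $F$ and $F'$ are not proportional, and $a:=F\cdot F'$ is positive by nefness and \eqref{hodge}. The nef class $D=\frac2aF'$ satisfies
\[
D\cdot F=2,\qquad D\cdot(K+D)=-\frac4a<0 .
\]
By Lemma \ref{ruling}, $X$ is obtained from $\F_0$ or $\F_1$ by $\rho-2\geq1$ blow-ups. Both $\F_1$ and the blow-up of $\F_0$ at a point are blow-ups of $\P^2$. Hence $X$ is a blow-up of $\P^2$, at $r=\rho-1\geq10$ points.
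\end{proof}

\section{Finiteness for some other surfaces}\label{other}

In Propositions \ref{fibres} and \ref{criterion} and in Lemma \ref{limit}, rationality served only to ensure that $\Pic X$ is free of finite rank. The same arguments therefore prove the following statement, which covers all simply connected projective surfaces. For finiteness criteria valid in every dimension, we refer to \cite{DGLOWY}.

\begin{prop}
Let $X$ be a smooth complex projective surface whose Picard group is free of finite rank. Then $X$ has finitely many real forms in each of the following cases:
\begin{enumerate}
\item its real structures fix a common nonzero class $v\in\Pic X\otimes\R$ with $v^2\geq0$;
\item every product of two of its real structures has zero entropy.
\end{enumerate}
\end{prop}

\end{document}
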